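\documentclass[aps,prx,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Exact Defect Plateaus beyond Kibble--Zurek Scaling in Armchair Kitaev Ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow ramps of the coupling $J_z$ in armchair Kitaev honeycomb ribbons were recently found to leave a defect plateau: one defect per unit length for odd widths and, numerically, about one half for even widths. We derive the plateaus from the full multilevel dynamics, for large width $N$ and ramp time $\tau\gg N^2$. The even-width plateau is an explicit function of the single variable $\frac12\ln(J_y/J_x)-(\ln\tau)/N$. For subexponential ramps it depends on the anisotropy and equals $0.549$ at $J_y/J_x=2$. Slower ramps create \emph{more} defects: the plateau rises to the coupling-independent value $2/3$ before it collapses at $\tau\sim N(J_y/J_x)^{N/2}$, according to a scaling function that we characterize. If the ramp enters and leaves the edge phase at different speeds, the occupation at each momentum oscillates with the logarithm of the speed ratio, and the odd-width plateau falls below one. For symmetric ramps, an index guarantees at least one defect per unit length at every odd width and every ramp time, in any flux sector and with arbitrary bond disorder.
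\end{abstract}

\maketitle

\section{Introduction}

A system driven through a continuous transition cannot follow its ground state, and the Kibble--Zurek (KZ) mechanism predicts that the density of the resulting defects falls as a power of the ramp time $\tau$~\cite{Kibble,Zurek,Dziarmaga}. The Kitaev honeycomb model~\cite{Kitaev} is an exactly solvable example in two dimensions. Sengupta, Sen, and Mondal showed that a ramp through its gapless phase leaves a density proportional to $\tau^{-1/2}$~\cite{Sengupta}. The model has now been realized on quantum processors~\cite{Evered,Will}, where boundaries and their Majorana modes~\cite{Thakurathi} are accessible.

Boundary modes are known to violate the KZ law. In Majorana chains they delocalize with a rate-independent probability~\cite{Bermudez} and turn the quench into a multilevel problem~\cite{Lee}. Conservation of fermion parity can block adiabatic evolution altogether~\cite{Kells}. In particular, Hegde \textit{et al.} traced such blocking in open wires to the sign changes of the edge splitting, which distinguish even from odd lengths~\cite{Hegde}. Liou and Yang observed numerically that the edge excitation of a Chern insulator can grow as the quench is slowed~\cite{Liou}.

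The closest work is that of Choi, Mandarino, and Choi~\cite{CMC}, who computed the defect production of Kitaev ribbons of width $N\le32$ at $J_y/J_x=2$. On armchair ribbons, which host edge modes only during the middle of the ramp, they found that the KZ law gives way to a plateau when $N/\sqrt\tau$ is small. For odd $N$ the plateau is one defect per unit length, which they attributed to an exact level crossing at $J_z=0$. For even $N$ it is approximately $0.5$ and has an exponentially long lifetime. No formula for the even-width value was obtained, and the inclusion of gauge fluxes was left open.

Here we solve the plateau regime for all unequal positive $J_x$ and $J_y$. The essential observation is that the matrix element between the two edges is complex. Its phase rotates while its modulus decays, both at rates proportional to $N$, and the ratio of these rates decides the outcome. There are four results. (i)~We obtain the plateau at every momentum in closed form, Eq.~\eqref{eq:main}. (ii)~The even-width plateau increases with $\tau$ up to exactly $2/3$ and then collapses as a function of one scaling variable. This anti-KZ behavior needs no noise, in contrast to Ref.~\cite{Dutta}. (iii)~The even--odd effect is an interference between entry into and exit from the edge phase. An asymmetric ramp lowers the odd-width plateau although the exact crossing remains. (iv)~For symmetric ramps the odd-width value is an exact lower bound at all sizes and speeds, also with fluxes and disorder.

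Several of our tools are established. The limiting two-level problem is Demkov's model~\cite{Demkov}, which is equivalent to a Coulomb-like sweep~\cite{Ye}. Two-level descriptions of edge doublets are common in state transfer~\cite{Longhi}, and our adiabatic estimates use the standard integration by parts~\cite{Kato,Jansen}. Result (iv) adapts the time-reflection index of Floquet systems~\cite{Iadecola} to a single ramp. What we add is a reduction of the ribbon to these ingredients with an error that is uniform in the width, together with the resulting defect laws.

Section~\ref{sec:ribbons} derives the spectral bounds, and Sec.~\ref{sec:quench} defines the protocol. Section~\ref{sec:defects} states the results and proves the odd-width bound. Section~\ref{sec:dynamics} proves the remaining statements, and Sec.~\ref{sec:summary} concludes.

\section{Kitaev Ribbons}
\label{sec:ribbons}

\subsection{Kitaev Model}

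In a fixed gauge sector the Kitaev model is a hopping problem of Majorana fermions on two sublattices~\cite{Kitaev}. An armchair ribbon consists of $N$ lines of $z$-dimers, labeled $\ell=1,\dots,N$, with $N_x$ dimers on each periodic line. The $x$- and $y$-links join neighboring lines. In the flux-free sector each longitudinal momentum $0<k<\pi$ evolves with the single-particle Hamiltonian~\cite{CMC}
\begin{equation}
 h(J)=2\begin{pmatrix}0&\ii D\\-\ii D^\dagger&0\end{pmatrix},\qquad D=\ee^{\ii\theta}M,
 \label{eq:h}
\end{equation}
where $J\equiv J_z$, $\theta=k/2$, and
\begin{equation}
 M=J\ee^{-\ii\theta}+J_xL^{\mathsf T}+J_yL,\qquad L_{\ell\ell'}=\delta_{\ell,\ell'+1}.
\end{equation}
We have distributed the Bloch phase over both hoppings by conjugating with $\operatorname{diag}(\ee^{\ii\theta\ell})$. The energies are $\pm2s_n$, where $s_0\le\dots\le s_{N-1}$ are the singular values of $M$. Reversing $\ell$ exchanges $J_x$ and $J_y$, so we take $0<J_x<J_y$ and set
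\begin{equation}
 \eta=\tfrac12\ln(J_y/J_x),\qquad \bar J=\sqrt{J_xJ_y}.
\end{equation}

Let $\Sigma$ multiply both sublattices of line $\ell$ by $(-1)^{\ell+1}$. It reverses the $x$- and $y$-links and preserves the $z$-links, so that
\begin{equation}
 h(-J)=-\Sigma h(J)\Sigma .
 \label{eq:reflection}
\end{equation}
The trace of $\Sigma$ is $2$ for odd $N$ and $0$ for even $N$. By Eq.~\eqref{eq:reflection} it suffices to study $0\le J\le J_{\max}$, where $J_{\max}>J_x+J_y$ is the endpoint of the ramp.

Throughout, a prime denotes $d/dJ$, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Positive constants $c,C$ are independent of $N$, $\tau$, and $J$. They are also independent of $k$ until Sec.~\ref{sec:splitting}. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{Edge Window and Bulk Gap}
\label{sec:gap}

Define $w=\mu-\ii\chi$, with $\mu\ge0$ and $0<\chi\le\pi/2$, by
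\begin{equation}
 2\bar J\cosh w=J\ee^{-\ii\theta}.
\end{equation}
Then $w(0)=-\ii\pi/2$ and $\sinh w\neq0$. The phase and modulus of this equation give $\tan\theta=\tanh\mu\tan\chi$ and
\begin{equation}
 J=\frac{\bar J\sinh2\mu}{\sqrt{\sinh^2\mu+\sin^2\theta}} .
 \label{eq:Jmu}
\end{equation}
Differentiation gives
\begin{equation}
 w'=\frac{\coth w}{J}=\frac{\sinh2\mu+\ii\sin2\chi}{J(\cosh2\mu-\cos2\chi)} ,
\end{equation}
with $w'(0)=\ii\ee^{-\ii\theta}/(2\bar J)$. Hence $\mu'>0$ on the whole interval, $\mu'\ge(\tanh\mu)/J_{\max}$, and
\begin{equation}
 \frac{\im w'}{\re w'}=r(k,\mu):=\frac{\sin k}{\cosh2\mu-\cos k}.
 \label{eq:r}
\end{equation}

The roots of $J_yz^2+J\ee^{-\ii\theta}z+J_x=0$ are $z_{1,2}=-\ee^{-\eta\pm w}$. They satisfy $|z_2|\le\ee^{-\eta}$ and $|z_1|=\ee^{-\kappa}$, where
\begin{equation}
 \kappa=\eta-\mu .
\end{equation}
The edge window is $\kappa>0$, and there $\kappa$ is the inverse localization length. Equation~\eqref{eq:Jmu} at $\mu=\eta$ reproduces the window boundary of Ref.~\cite{CMC}. Put
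\begin{equation}
 f_j=\frac{z_1^j-z_2^j}{z_1-z_2}=(-\ee^{-\eta})^{j-1}\frac{\sinh jw}{\sinh w}
 \label{eq:f}
\end{equation}
for $j\ge1$, and $f_j=0$ for $j\le0$. The three-term recurrence for tridiagonal determinants gives
\begin{equation}
 \det M=(-J_y)^Nf_{N+1}.
 \label{eq:det}
\end{equation}
This vanishes only for odd $N$ at $J=0$, where the bounds below hold by continuity.

Let $f=(f_1,\dots,f_N)^{\mathsf T}$, let $R$ reverse the order of the components, and let $T_{\ell\ell'}=f_{\ell'-\ell}/J_y$. The matrix $T$ is strictly upper triangular. The recurrence for $f_j$ gives $MT=1-e_1f^{\mathsf T}$ and $MRf=-J_yf_{N+1}e_1$, where $e_1$ is the first basis vector. Therefore
\begin{equation}
 M^{-1}=T-\frac{(Rf)f^{\mathsf T}}{J_yf_{N+1}} .
 \label{eq:inverse}
\end{equation}
This identity separates the edge doublet from the bulk. To use it, fix a large constant $K$, define $J_1$ by $\kappa(J_1)=K/N$, and set
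\begin{equation}
 \delta=|\kappa|+1/N .
\end{equation}

Consider first $0\le J\le J_1$. The sequence $f_j$ is the convolution of the geometric sequences generated by $z_1$ and $z_2$. Thus $\sum_j|f_j|\le C/\kappa$ and $\|f\|^2\le C/\kappa$, whence
\begin{equation}
 \|T\|\le C/\kappa,\qquad\|T\|_F^2\le CN/\kappa .
 \label{eq:Tbounds}
\end{equation}
Since $M^{-1}-T$ has rank one, the Eckart--Young theorem on best low-rank approximation gives
\begin{equation}
 s_1^{-1}\le\|T\|,\qquad\sum_{n\ge1}s_n^{-2}\le\|T\|_F^2 .
 \label{eq:EY}
\end{equation}
The rank-one term has norm $b=\|f\|^2/(J_y|f_{N+1}|)$. If $\kappa\le\eta/2$, then $|z_2/z_1|\le\ee^{-\eta}$, so $|f_j|\asymp\ee^{-\kappa j}$ and $b\asymp\ee^{N\kappa}/\kappa$. If $\kappa\ge\eta/2$, then $\|f\|\ge1$ and $|f_{N+1}|\le(N+1)\ee^{-N\eta/2}$. In both cases $b\ge3\|T\|$ once $K$ and $N$ are large. It follows that
\begin{equation}
 |s_0^{-1}-b|\le\|T\|,\qquad s_0\le\frac1{2\|T\|}\le\frac{s_1}2 .
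 \label{eq:s0}
\end{equation}
The energies $\pm E_0$, with $E_0=3/(2\|T\|)$, therefore separate the doublet from the bulk. Their distance from the spectrum is at least $1/(2\|T\|)$, and their distance from $\pm2s_n$ is at least $s_n/2$ for $n\ge1$.

Next consider $J_1\le J\le J_{\max}$, where $|f_j|\asymp|z_1|^{j-1}$. Equation~\eqref{eq:inverse} can be written as
\begin{equation}
 -J_yf_{N+1}M^{-1}_{\ell\ell'}=
 \begin{cases}
 f_{N+1-\ell}f_{\ell'},&\ell\ge\ell',\\
 (z_1z_2)^{\ell'-\ell}f_\ell f_{N+1-\ell'},&\ell<\ell'.
 \end{cases}
\end{equation}
The entries of $M^{-1}$ are bounded by $C\ee^{\kappa(\ell-\ell')}$ in the first case and by $C\ee^{-\eta(\ell'-\ell)}$ in the second. As $\kappa\le K/N$, both are at most $C\ee^{-c\delta|\ell-\ell'|}$. Hence $\|M^{-1}\|\le C/\delta$ and $\|M^{-1}\|_F^2\le CN/\delta$.

The two regions can now be summarized together. Take $E=\pm E_0$ for $J\le J_1$ and $E=0$ for $J\ge J_1$. Then
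\begin{equation}
\begin{aligned}
 d&:=\|(h-E)^{-1}\|^{-1}\ge c\delta,\\
 \varrho&:=\|(h-E)^{-1}\|_F\le C\sqrt{N/\delta}.
\end{aligned}
 \label{eq:gaps}
\end{equation}

\section{Quench Process}
\label{sec:quench}

The coupling is raised from $-J_{\max}$ to $J_{\max}$ according to
\begin{equation}
 dt=\tau\,g(J)\,dJ .
\end{equation}
The fixed function $g$ is strictly positive and continuously differentiable on each closed half of the interval, and it may jump at $J=0$. We call the ramp \emph{symmetric} if $g$ is even. The linear ramp of Ref.~\cite{CMC} is $g=1$.

The initial state is the fermionic ground state, with all negative-energy levels filled. Let $P_+$ project onto the positive energies of $h(J_{\max})$, and let $\rho$ be the final correlation matrix. With the normalization of Ref.~\cite{CMC}, the defect numbers per momentum and per unit length of a long ribbon are
\begin{equation}
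 \cN_+(k)=\Tr(P_+\rho),\qquad n_+=\frac1\pi\int_0^\pi dk\,\cN_+(k).
\end{equation}

Equation~\eqref{eq:reflection} allows us to fold the ramp about its midpoint. Let $U_{\rm out}$ and $U_{\rm in}$ solve
\begin{equation}
 \ii U'=\tau g(\pm J)h(J)U,\qquad U(0)=1,
 \label{eq:half}
\end{equation}
on $0\le J\le J_{\max}$, with the upper and lower sign, respectively. The propagator from $0$ back to $-J$ is $\Sigma U_{\rm in}(J)\Sigma$, and the initial correlation matrix is $\Sigma P_+\Sigma$. For either half define $\Pi=U^\dagger P_+U$, evaluated at $J_{\max}$. Then $\rho=U_{\rm out}\Sigma\Pi_{\rm in}\Sigma U_{\rm out}^\dagger$, and
\begin{equation}
 \cN_+(k)=\|\Pi_{\rm out}\Sigma\,\Pi_{\rm in}\|_F^2 .
 \label{eq:fold}
\end{equation}
This identity is exact.

Two parameters organize the slow ramps. The ratio $N^2/\tau$ controls the excitation of the bulk, and
\begin{equation}
 \Lambda=8(J_y^2-J_x^2)\,\frac{\tau}{N}\Bigl(\frac{J_x}{J_y}\Bigr)^{(N+1)/2}
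 \label{eq:Lambda}
\end{equation}
measures whether the ramp resolves the edge splitting near $J=0$. All limits below are taken along arbitrary sequences $(N,\tau)$ with $N$ of fixed parity and
\begin{equation}
 N\to\infty,\qquad N^2/\tau\to0 .
 \label{eq:limit}
\end{equation}

\section{Results: Defect Production}
\label{sec:defects}

Our main result is the following plateau law. Suppose that $\Lambda\to0$ and $(\ln\tau)/N\to\gamma$, so that $0\le\gamma\le\eta$. Then, for every $0<k<\pi$,
\begin{equation}
 \boxed{\;\cN_+(k)\to1-\frac{1+(-1)^N\cos(r\ln\lambda)}{2\cosh^2(\pi r/2)}\;}
 \label{eq:main}
\end{equation}
and $n_+$ converges to the average of the right-hand side over $k$. Here
\begin{equation}
 r=r(k,\mu_*),\qquad\mu_*=\eta-\gamma,\qquad\lambda=\frac{g(J_*)}{g(-J_*)}.
\end{equation}
The function $r$ is given by Eq.~\eqref{eq:r}, and $J_*$ is Eq.~\eqref{eq:Jmu} at $\mu_*$. The couplings $\mp J_*$ are those at which the doublet freezes and thaws, and $\lambda$ is the ratio of the entry and exit speeds. One-sided values of $g$ are meant if $J_*=0$.

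For every symmetric ramp and even $N$, the law becomes $n_+\to F(\eta-\gamma)$, where
\begin{equation}
 F(\mu)=\frac1\pi\int_0^\pi dk\,\tanh^2\!\Bigl[\frac\pi2\,\frac{\sin k}{\cosh2\mu-\cos k}\Bigr].
 \label{eq:F}
\end{equation}
To evaluate $F$, insert
\begin{equation}
 \sech^2\frac{\pi r}2=\frac4{\pi^2}\sum_{p=\pm1,\pm3,\dots}\frac1{(p+\ii r)^2}.
\end{equation}
For $p>0$ and $W=(1+p^2\sinh^22\mu)^{1/2}$, an elementary trigonometric integral gives
\begin{equation}
 I(p):=\int_{-\pi}^{\pi}\frac{dk/2\pi}{p+\ii r}=\frac{pW-\cosh2\mu}{(p^2-1)W},
\end{equation}
with a removable singularity at $p=1$. Consequently
\begin{equation}
 F(\mu)=\frac8{\pi^2}\sum_{p=1,3,\dots}\Bigl[\frac1{p^2}+\frac{dI}{dp}\Bigr].
 \label{eq:series}
\end{equation}

Subexponential ramps have $\gamma=0$ and give the plateau $F(\eta)$. At $J_y/J_x=2$ the terms of Eq.~\eqref{eq:series} begin $0.6528$, $0.0201$, $0.0030$, $0.0008$ and fall off as $2/p^4$, so that
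\begin{equation}
 n_+\to F(\tfrac12\ln2)\approx0.549 .
\end{equation}
This accounts for the approximate value $0.5$ of Ref.~\cite{CMC}. Its closeness to one half is due to the chosen couplings: at strong anisotropy Eq.~\eqref{eq:F} gives $F(\eta)\simeq\frac{\pi^2}2(J_x/J_y)^2$.

The integrand of Eq.~\eqref{eq:F} decreases strictly with $\mu$, so the plateau \emph{increases} strictly with $\gamma$. At $\mu=0$ we have $I(p)=1/(p+1)$, and therefore
\begin{equation}
 F(0)=\frac8{\pi^2}\Bigl(\frac{\pi^2}8-\frac{\pi^2}{24}\Bigr)=\frac23 .
 \label{eq:twothirds}
\end{equation}
For all couplings the even-width plateau thus climbs to $2/3$. The reason is that a slower ramp moves the freezing point deeper into the edge window, where the phase of the splitting turns faster relative to the decay of its modulus.

The plateau ends when $\Lambda$ becomes of order one. For the linear ramp and even $N$,
\begin{equation}
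 n_+\to\begin{cases}
 \Phi(\Lambda_0),&\Lambda\to\Lambda_0\in(0,\infty),\\
 0,&\Lambda\to\infty .
 \end{cases}
 \label{eq:collapse}
\end{equation}
The function $\Phi$ is defined by the two-level problem~\eqref{eq:collapseODE} and does not depend on the couplings. Its limits are $\Phi(0^+)=2/3$ and $\Phi(\infty)=0$. The lifetime of the plateau is therefore of order $N(J_y/J_x)^{N/2}$.

For odd $N$ and a symmetric ramp we obtain, uniformly in $k$ and for any $\Lambda$,
\begin{equation}
 1\le\cN_+(k)\le1+CN^2/\tau\qquad(\tau\ge N^2).
 \label{eq:odd}
\end{equation}
The excess over the plateau thus vanishes faster than the KZ term $N/\sqrt\tau$. For an asymmetric ramp, however, Eq.~\eqref{eq:main} gives
\begin{equation}
 \cN_+(k)\to1-\sech^2\Bigl(\frac{\pi r}2\Bigr)\sin^2\Bigl(\frac{r\ln\lambda}2\Bigr).
\end{equation}
The exact crossing at $J=0$ is still present, so it cannot by itself fix the plateau. If $g$ is constant on each half and $\lambda\to\infty$ after the limit~\eqref{eq:limit}, the Riemann--Lebesgue lemma removes the cosine from the momentum average. Both parities then approach $(1+F)/2$.

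The lower bound in Eq.~\eqref{eq:odd} holds much more generally. Give every link of a ribbon of odd width an arbitrary real amplitude, which includes every flux sector and any bond disorder. Multiply the $z$-amplitudes by any piecewise continuous odd function $J(t)$, and assume only that the final Hamiltonian has no zero mode. Then \emph{at least $N_x$ orthonormal positive-energy modes are occupied with probability one at the end of the ramp}. In particular,
\begin{equation}
 \Tr(P_+\rho)\ge N_x .
 \label{eq:index}
\end{equation}

To prove this, work in the real-space single-particle space, of dimension $2NN_x$. Equation~\eqref{eq:reflection} remains valid, since it depends only on which links join different lines. Folding in time gives $U_{\rm in}=U_{\rm out}=U$ and $\rho=U\Sigma\Pi\Sigma U^\dagger$. The range of $\Pi$ has dimension $NN_x$, and the $+1$ eigenspace of $\Sigma$ has dimension $(N+1)N_x$. Their intersection therefore has dimension at least $N_x$. Every vector $\phi$ in it satisfies
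\begin{equation}
 P_+U\phi=U\phi,\qquad\rho\,U\phi=U\phi ,
\end{equation}
which is the claim. The same count within one momentum sector gives $\cN_+(k)\ge1$.

\section{Results: Edge-Doublet Dynamics}
\label{sec:dynamics}

We now prove Eqs.~\eqref{eq:main} and~\eqref{eq:collapse} and the upper bound in Eq.~\eqref{eq:odd}. We treat either half of the ramp and write $g$ for $g(\pm J)$.

\subsection{Elimination of the Bulk}
\label{sec:bulk}

An adiabatic estimate in operator norm would lose a power of $N$ in the defect count, so we work in the Frobenius norm. Let $E$ be one of the energies in Eq.~\eqref{eq:gaps}, and let $P$ project onto the spectrum above $E$. With $\mathcal R=(h-E-\ii\omega)^{-1}$, define
\begin{equation}
 \mathcal L(A)=\frac1{2\pi}\int_{-\infty}^\infty d\omega\;\mathcal RA\mathcal R .
\end{equation}
In the eigenbasis of $h$, this map multiplies $A_{nn'}$ by $-1/|E_n-E_{n'}|$ if the two levels lie on opposite sides of $E$, and by zero otherwise. It is independent of the position of $E$ in the gap, so $E$ can be held fixed when differentiating. One checks from the matrix elements that
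\begin{equation}
 P'=-\mathcal L(h')=[h,Z],\qquad Z:=\mathcal L([P',P]).
\end{equation}

We have $\|h'\|=2$, $h''=0$, $\mathcal R'=-\mathcal Rh'\mathcal R$, $\|\mathcal R\|\le(d^2+\omega^2)^{-1/2}$, and $\|\mathcal R\|_F\le\varrho$. The matrix elements give $\|P'\|_F\le\|(h-E)^{-1}h'\|_F\le2\varrho$. The integral representation gives
\begin{equation}
\begin{gathered}
 \|P'\|\le1/d,\qquad\|P''\|_F\le C\varrho/d,\\
 \|\mathcal L(A)\|_F\le\frac{\|A\|_F}{2d},\qquad
 \|\mathcal L'(A)\|_F\le\frac{C\|A\|_F}{d^2}.
\end{gathered}
\label{eq:Lbounds}
\end{equation}
By Eq.~\eqref{eq:gaps}, therefore,
\begin{equation}
 \|Z\|_F\le C\sqrt N\,\delta^{-3/2},\qquad\|Z'\|_F\le C\sqrt N\,\delta^{-5/2}.
\end{equation}
Since $|\kappa'|\ge c$ wherever $\mu\ge\eta/2$, and $\delta\ge\eta/2$ elsewhere, we have $\int\delta^{-5/2}dJ\le CN^{3/2}$. The Schr\"odinger equation~\eqref{eq:half} gives
\begin{equation}
 \ii\tau\,(U^\dagger PU)'=\bigl[U^\dagger(Z/g)U\bigr]'-U^\dagger(Z/g)'U .
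 \label{eq:parts}
\end{equation}
Integration shows that $U^\dagger PU$ changes by at most $CN^2/\tau$ in Frobenius norm. This applies to the full positive-energy projector on $[J_1,J_{\max}]$, and to the projector $B$ onto the positive bulk levels $n\ge1$ on $[0,J_1]$.

It remains to follow the doublet on $[0,J_1]$. By Eq.~\eqref{eq:s0}, $s_0^2$ is a simple eigenvalue of $DD^\dagger$ and of $D^\dagger D$. Choose smooth unit eigenvectors $u$ and $v$ of these two matrices with $u^\dagger u'=v^\dagger v'=0$. Then
\begin{equation}
 Dv=\varepsilon u,\qquad D^\dagger u=\bar\varepsilon v,\qquad|\varepsilon|=s_0 ,
\end{equation}
which defines the complex splitting $\varepsilon$. Let $\psi=(\alpha u,\beta v)^{\mathsf T}$ solve
\begin{equation}
 \alpha'=\tfrac12\Omega\beta,\qquad\beta'=-\tfrac12\bar\Omega\alpha,\qquad\Omega=4\tau g\varepsilon,
 \label{eq:two}
\end{equation}
and equal the normalized positive-energy member of the doublet at $J_1$, where thus $\beta/\alpha=-\ii\bar\Omega/|\Omega|$.

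If $P_0$ projects onto the doublet, then $\psi'=-\ii\tau gh\psi+P_0'\psi$. Moreover $P_0'=[h,Z_0]$, where $Z_0$ is the difference of the operators $Z$ for $E=-E_0$ and $E=E_0$. Hence
\begin{multline}
 \ii\tau\,(U^\dagger\psi)'=\bigl[U^\dagger(Z_0/g)\psi\bigr]'\\
 -U^\dagger\bigl[(Z_0/g)'+(Z_0/g)P_0'\bigr]\psi .
\end{multline}
The same bounds show that $U^\dagger\psi$ changes by at most $CN^2/\tau$. At $J_1$ the positive-energy projector is $B+\psi\psi^\dagger$. Combining the three estimates, we find
\begin{equation}
 \bigl\|\Pi-B(0)-\psi(0)\psi(0)^\dagger\bigr\|_F\le CN^2/\tau .
\end{equation}

At $J=0$ the operator $\Sigma$ anticommutes with $h$. It therefore exchanges the positive and negative bulk subspaces and preserves the doublet. Equation~\eqref{eq:fold} and the triangle inequality give
\begin{equation}
 \sqrt{\cN_+(k)}=\bigl|\psi_{\rm out}(0)^\dagger\,\Sigma\,\psi_{\rm in}(0)\bigr|+O(N^2/\tau).
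 \label{eq:reduced}
\end{equation}
On the doublet, $\Sigma$ preserves the sublattices and has trace $\Tr\Sigma$, because its trace on the bulk vanishes. In the basis $(\alpha,\beta)$ it is thus the identity for odd $N$ and $\pm\operatorname{diag}(1,-1)$ for even $N$.

For a symmetric ramp $\psi_{\rm in}=\psi_{\rm out}$, and the upper bound in Eq.~\eqref{eq:odd} follows. Equation~\eqref{eq:reduced} also bounds $\cN_+(k)$ uniformly in $k$. By dominated convergence, it now suffices to find the limits at fixed $k$.

\subsection{The Complex Splitting}
\label{sec:splitting}

From here on the constants, including $K$, may depend on $k$. Write $D^{-1}=vu^\dagger/\varepsilon+G$, where $G$ is the inverse on the bulk singular vectors. Since $D'=1$, parallel transport gives $\varepsilon'=u^\dagger v$. Taking the trace of $D^{-1}$ yields
\begin{equation}
 \varepsilon'/\varepsilon=(\ln\det D)'-\Tr G .
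 \label{eq:logdet}
\end{equation}

The last term is controlled by Eq.~\eqref{eq:inverse}. The matrix $G-\ee^{-\ii\theta}T$ has rank at most two, and $\|G\|=1/s_1\le\|T\|$. Because $\Tr T=\Tr T^2=0$, it follows that $|\Tr G|\le4\|T\|$ and $|\Tr G^2|\le8\|T\|^2$. With $Q_u=1-uu^\dagger$ and $Q_v=1-vv^\dagger$, differentiation of $GD=Q_v$ and $G=GQ_u$ gives
\begin{equation}
 G'=-G^2+Q_v'G+GQ_u' .
\end{equation}
The matrices $Q_u'$ and $Q_v'$ have rank at most two, and by Eq.~\eqref{eq:Lbounds} their norms are at most $\|P_0'\|\le4\|T\|$. Equations~\eqref{eq:f}, \eqref{eq:det}, and~\eqref{eq:Tbounds} now give
\begin{equation}
\begin{gathered}
 \frac{\varepsilon'}\varepsilon=(N+1)w'\coth[(N+1)w]-w'\coth w-\Tr G,\\
 |\Tr G|\le C/\kappa,\qquad|\Tr G'|\le C/\kappa^2 .
\end{gathered}
\label{eq:logder}
\end{equation}

Define $J_2$ by $\mu(J_2)=K/N$, so that $J_2=O(1/N)$. On $[J_2,J_1]$,
\begin{equation}
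 |\varepsilon'/\varepsilon-Nw'|\le C\bigl(N\ee^{-2N\mu}+1/\kappa\bigr),
 \label{eq:exponential}
\end{equation}
with $C$ independent of $K$. At fixed $k$, $\re w'$ is bounded away from zero. For large $K$ we therefore have, on this interval,
\begin{equation}
 \re\frac{\varepsilon'}\varepsilon\ge cN,\quad
 \Bigl|\frac{\varepsilon'}\varepsilon\Bigr|\le CN,\quad
 \Bigl|\Bigl(\frac{\varepsilon'}\varepsilon\Bigr)'\Bigr|\le CN^2 .
 \label{eq:growth}
\end{equation}
Finally, Eq.~\eqref{eq:s0} and $\|f\|^2\asymp1/\kappa$ give
\begin{equation}
 s_0\asymp\kappa\,\ee^{-N\eta}\,|\sinh(N+1)w|\qquad(0\le J\le J_1).
 \label{eq:size}
\end{equation}
On $[J_2,J_1]$ this reads $s_0\asymp\kappa\ee^{-N\kappa}$.

\subsection{Freezing of the Doublet}
\label{sec:freeze}

We first locate the region in which the doublet is adiabatic. Let $\varphi=\arg\Omega$, $m=|\alpha|^2-|\beta|^2$, and $2\alpha\bar\beta=\ee^{\ii\varphi}(X+\ii Y)$. Equation~\eqref{eq:two} becomes
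\begin{equation}
 X'=-|\Omega|m+\varphi'Y,\quad Y'=-\varphi'X,\quad m'=|\Omega|X .
\end{equation}
This is a rotation of $\mathbf n=(X,Y,m)$ about the axis $(0,1,q)$, where $q=\varphi'/|\Omega|$. The terminal value is $\mathbf n(J_1)=\mathbf e=(0,1,0)$. The distance between $\mathbf n$ and the unit vector along the axis changes only through the motion of the axis. Hence
\begin{equation}
 |\mathbf n(J)-\mathbf e|\le|q(J)|+|q(J_1)|+\int_J^{J_1}|q'|\,dJ .
 \label{eq:axis}
\end{equation}
By Eq.~\eqref{eq:growth}, $|q'|\le CN^2/|\Omega|$, and $s_0$ grows exponentially at a rate of at least $cN$. For $J\in[J_2,J_1]$ we obtain
\begin{equation}
 |\mathbf n(J)-\mathbf e|\le CN/|\Omega(J)| .
 \label{eq:adiabatic}
\end{equation}
In the opposite direction, Eqs.~\eqref{eq:two}, \eqref{eq:growth}, and~\eqref{eq:size} show that the amplitudes $(\alpha,\beta)$ change between $0$ and $J$ by at most
\begin{equation}
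 \int_0^J|\Omega|\,dJ\le C\bigl(\Lambda+|\Omega(J)|/N\bigr).
 \label{eq:frozen}
\end{equation}
The doublet is thus adiabatic for $|\Omega|\gg N$ and, if $\Lambda\ll1$, frozen for $|\Omega|\ll N$.

Assume now that $\Lambda\to0$. We have $\tau s_0\asymp\tau/N\gg N$ at $J_1$ and $\tau s_0\asymp N\Lambda\ll N$ at $J_2$. There is hence a unique $\hat J\in(J_2,J_1)$ with $4\tau s_0(\hat J)=N$, common to both halves of the ramp. There Eq.~\eqref{eq:size} gives
\begin{equation}
 N\hat\kappa\,\ee^{-N\hat\kappa}\asymp N^2/\tau,\qquad\hat\kappa\,\ee^{N\hat\mu}\asymp1/\Lambda .
\end{equation}
Thus $N\hat\kappa\to\infty$, $N\hat\mu\to\infty$, and $N\hat\kappa=\ln\tau+O(\ln N)$. In particular $\hat\mu\to\mu_*$ and $\hat J\to J_*$.

Choose the constant phase of $u$ so that $\varepsilon(\hat J)>0$, and set $x=N(J-\hat J)$. Write $g_*=g(J_*)$ and $\mu_*'=\re w'(J_*)$. Equations~\eqref{eq:r} and~\eqref{eq:exponential} imply
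\begin{equation}
 \Omega/N\to g_*\,\ee^{(1+\ii r)\mu_*'x},
 \label{eq:demkov}
\end{equation}
uniformly on bounded intervals of $x$. This is Demkov's model~\cite{Demkov}.

The solutions converge as well, up to an overall phase. By Eq.~\eqref{eq:adiabatic}, the state at $x=x_0$ is within $C\ee^{-cx_0}$ of the positive-energy eigenvector. By Eq.~\eqref{eq:frozen}, it changes by at most $C(\Lambda+\ee^{-cx_0})$ between $x=-x_0$ and $J=0$. The corresponding bounds hold for the limiting equation, and on $[-x_0,x_0]$ solutions depend continuously on the coefficients. We may therefore let first $N\to\infty$ and then $x_0\to\infty$. The limit of $(\alpha,\beta)$ at $J=0$ is the value at $x=-\infty$ of the solution of Demkov's model that has positive energy at $x=+\infty$.

To find this solution, put
\begin{equation}
 z=\frac{g_*\ee^{\mu_*'x}}{2\mu_*'},\quad
 \tilde\beta=\Bigl(\frac{2\mu_*'}{g_*}\Bigr)^{\ii r}\beta,\quad
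 \nu=\frac{1+\ii r}2 .
\end{equation}
Then $d\alpha/dz=z^{\ii r}\tilde\beta$ and $d\tilde\beta/dz=-z^{-\ii r}\alpha$. These equations are solved by the Hankel functions
\begin{equation}
 \alpha\propto z^\nu H^{(2)}_\nu(z),\qquad\tilde\beta\propto z^{1-\nu}H^{(2)}_{\nu-1}(z).
\end{equation}
At large $z$ the ratio $\tilde\beta/\alpha$ approaches $-\ii z^{-\ii r}$, which is the positive-energy condition. At small $z$ we use $H^{(2)}_\nu(z)\sim(\ii/\pi)\Gamma(\nu)(z/2)^{-\nu}$ for $\re\nu>0$, together with $H^{(2)}_{-\nu}=\ee^{-\ii\pi\nu}H^{(2)}_\nu$~\cite{DLMF}. This gives
\begin{equation}
 \frac{\tilde\beta}\alpha\to\ee^{-\ii\pi(1-\nu)}\,2^{-\ii r}\,\frac{\Gamma(1-\nu)}{\Gamma(\nu)} .
\end{equation}
Since $1-\nu=\bar\nu$, the modulus is $\ee^{-\pi r/2}$. The frozen state therefore has
\begin{equation}
 \beta/\alpha=\ee^{-\pi r/2}\,g_*^{\ii r}\,\ee^{\ii\vartheta},
\end{equation}
where the phase $\vartheta$ is the same for both halves of the ramp. Substitution into Eq.~\eqref{eq:reduced} gives
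\begin{equation}
 \cN_+(k)\to\frac{\bigl|1-(-1)^N\ee^{-\pi r}\lambda^{-\ii r}\bigr|^2}{(1+\ee^{-\pi r})^2},
\end{equation}
which is Eq.~\eqref{eq:main}.

\subsection{Collapse of the Plateau}

Let $N$ be even and $g=1$. Equation~\eqref{eq:reduced} then reads $\sqrt{\cN_+(k)}=|m(0)|+o(1)$. At $J=0$ we have $|f_{N+1}|=\ee^{-N\eta}$ and $\|f\|^2\to(1-\ee^{-4\eta})^{-1}$, so Eq.~\eqref{eq:s0} gives
\begin{equation}
 s_0(0)=J_y(1-\ee^{-4\eta})\,\ee^{-N\eta}\,[1+o(1)].
\end{equation}
Set $y=NJ/(2\bar J)$ and $\zeta=\ii\ee^{-\ii k/2}$, and choose $\varepsilon(0)>0$. For bounded $y$, $(N+1)(w+\ii\pi/2)\to\zeta y$, and $\int_0^J\Tr G\,dJ=O(1/N)$. Integrating Eq.~\eqref{eq:logdet}, we obtain
\begin{equation}
 \Omega\,dJ=\Lambda\,[\cosh(\zeta y)+o(1)]\,dy ,
 \label{eq:cosh}
\end{equation}
with $\Lambda$ as in Eq.~\eqref{eq:Lambda}.

If $\Lambda\to\Lambda_0\in(0,\infty)$, the limiting equations are
\begin{equation}
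 \frac{d\alpha}{dy}=\frac{\Lambda_0}2\cosh(\zeta y)\,\beta,\quad
 \frac{d\beta}{dy}=-\frac{\Lambda_0}2\cosh(\bar\zeta y)\,\alpha ,
 \label{eq:collapseODE}
\end{equation}
with $\mathbf n\to\mathbf e$ as $y\to\infty$. Because $\re\zeta>0$, the right-hand side of Eq.~\eqref{eq:axis} decays exponentially in $y$. This terminal condition therefore selects a unique normalized solution up to a phase. Equation~\eqref{eq:adiabatic} and continuous dependence on bounded intervals give convergence to it, as before. This proves the first line of Eq.~\eqref{eq:collapse}, with
\begin{equation}
 \Phi(\Lambda_0)=\frac1\pi\int_0^\pi dk\,\bigl(|\alpha|^2-|\beta|^2\bigr)^2\Big|_{y=0}.
\end{equation}

Suppose instead that $\Lambda\to\infty$. The function $\cosh(\zeta y)$ has no zero for real $y$. On $[0,J_2]$, Eqs.~\eqref{eq:logder} and~\eqref{eq:cosh} therefore give $|\Omega|\ge cN\Lambda$, as well as the last two bounds of Eq.~\eqref{eq:growth}. Equation~\eqref{eq:axis} then applies down to $J=0$ and yields $m(0)=O(1/\Lambda)$. This proves the second line of Eq.~\eqref{eq:collapse}.

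The limits of $\Phi$ follow by a diagonal argument. Given $\Lambda_j\to0$, choose even widths $N_j$ so large that $|n_+-\Phi(\Lambda_j)|<1/j$ and $|\ln\Lambda_j|/N_j\to0$. This sequence has $\gamma=\eta$, so Eqs.~\eqref{eq:main} and~\eqref{eq:twothirds} give $\Phi(\Lambda_j)\to2/3$. The same choice for $\Lambda_j\to\infty$ gives $\Phi(\infty)=0$.

\section{Summary}
\label{sec:summary}

We have determined the defect production of wide armchair Kitaev ribbons under a linear ramp for all ramp times $\tau\gg N^2$, and the plateau values for general ramp shapes. The bulk decouples with an error of order $N^2/\tau$. The edge doublet freezes with a sublattice polarization $\tanh(\pi r/2)$, where $r$ compares the rotation of the complex splitting with its decay. For even widths the resulting plateau starts at $F(\eta)$, rises to $2/3$, and collapses according to $\Phi(\Lambda)$. For odd widths the quantized value rests on the symmetry of the ramp, and it persists as a lower bound in every flux sector and with arbitrary bond disorder.

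The plateau law is asymptotic, and we have not established its rate of convergence. The bulk term in Eq.~\eqref{eq:logder} is bounded only by a relative order $1/\ln(\tau/N^2)$, so narrow ribbons may show appreciable corrections. The crossover to KZ scaling at $\tau\sim N^2$ and the entanglement plateaus of Ref.~\cite{CMC} also lie outside our analysis. The bound~\eqref{eq:index}, by contrast, involves no limit and can be tested on ribbons only a few dimers wide.

\end{document}
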